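\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[nameinlink,noabbrev]{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathbf U}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Ov}{Ov}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Maj}{Maj}

\title{An Elementary Proof of Exponential Sampling Lower Bounds\\
for Polynomial Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q:\F_2^s\to\F_2^n$ have coordinates of degree at most $d$. Zhong
recently proved that the output of $Q$ on a uniform seed has overlap at
most $\exp(-c_dn)$ with $\Ber(1/3)^{\otimes n}$, however long the seed is.
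That proof starts from the theorem that a bounded-degree polynomial cannot
accept with probability too close to $1/3$. The earlier proofs of this gap
use polynomial regularization and the bias-versus-rank theorem of Kaufman
and Lovett.

We give a short proof of the sampling lower bound from first principles,
including the gap. It covers every non-dyadic Bernoulli parameter and
coordinates of bounded rank, and it recovers Zhong's constants.

The gap comes from a second-moment induction showing that a random subspace
of constant dimension estimates the bias of a polynomial on all of its
cosets at once. The passage from the gap to exponentially small overlap
takes one exponential moment. The proof needs no regularity lemma, no
external structure theorem, and no information theory.
\end{abstract}

\section{Introduction}

The complexity of distributions~\cite{Vio12} asks which distributions a
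weak computational device can generate from uniform random bits. The
devices in this paper are maps $Q:\F_2^s\to\F_2^n$ whose coordinates are
polynomials of degree at most $d$, with no bound on $s$. The law $Q(\U_s)$
of the output on a uniform seed is a \emph{degree-$d$ polynomial source}.
We measure how well a source $P$ imitates a target $M$ by the
\emph{overlap}
\[
 \Ov(P,M)=\sum_y\min\{P(y),M(y)\},
\]
which is one minus their statistical distance.

\paragraph{The one-third product distribution.}
Kane, Ostuni, and Wu~\cite{KOW24} showed that samplers of constant locality
have exponentially small overlap with $\Ber(1/3)^{\otimes n}$. For samplers
of constant degree, Khodabandeh and Shinkar~\cite{KS26} obtained overlap
$o(1)$ and conjectured an exponential bound. Byramji, Kane, Morris, and
Ostuni~\cite{BKMO26} independently obtained overlap $o(1)$ for a different
explicit target. Zhong~\cite{Zho26} proved the conjecture.

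\paragraph{The gap for one polynomial.}
Zhong's argument takes as input the positivity of
\begin{equation}
 \delta_d=\inf\bigl\{\,|\Pr[q(\U_s)=1]-1/3|\;:\;
 s\geq0,\ q:\F_2^s\to\F_2,\ \deg q\leq d\,\bigr\}.
 \label{eq:gap}
\end{equation}
Any proof of the conjecture must establish this. Indeed, if $\delta_d$ were
zero, then $n$ copies of one polynomial on disjoint seeds could sample
$\Ber(1/3)^{\otimes n}$ to arbitrary accuracy. The gap is also the deep part
of the known argument. Its proofs~\cite{Lov09,KS26} combine regularization
in the style of Green and Tao~\cite{GT09} with the Kaufman--Lovett
theorem~\cite{KL08}, which itself rests on a stronger regularity lemma.
Khodabandeh and Shinkar remark that they know no elementary proof.

\subsection{Our Results}

We give an elementary, self-contained proof of Zhong's
theorem~\cite[Theorem~4]{Zho26}: for every $d\geq1$ we have $\delta_d>0$,
and every map $Q:\F_2^s\to\F_2^n$ of degree at most $d$ satisfies
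\begin{equation}
 \Ov\bigl(Q(\U_s),\Ber(1/3)^{\otimes n}\bigr)\leq\exp(-\delta_d^6n)
 \label{eq:main}
\end{equation}
(\Cref{thm:main}). Linear dependence of the exponent on $n$ is best
possible, because the zero map has overlap $(2/3)^n$.

The proof consists of two lemmas and two theorems. Beyond convexity, it
uses only the multilinear expansion of a Boolean function and the
compactness of $[-1,1]$. It also handles every non-dyadic parameter and
coordinates of bounded rank (\Cref{cor:general}). A single formula yields
both the exponent $2^{-26}$ for quadratics and the separation from products
of AND outputs (\Cref{cor:explicit}), which require two different estimates
in~\cite{Zho26}. Our argument assigns no numerical value to $\delta_d$ for
$d\geq3$.

\subsection{Relation to Previous Results}

\paragraph{Acceptance probabilities.}
The statement of \Cref{thm:dyadic} is due to Lovett~\cite[Theorem~1]{Lov09},
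who proved it over all prime fields. The version used in~\cite{Zho26} is
that of Khodabandeh and Shinkar~\cite{KS26}. Our contribution is its proof.

\paragraph{Bias and derivatives.}
Bogdanov and Viola~\cite{BV10} showed that a biased polynomial is
\emph{approximated} by a majority of a few derivatives. Green and
Tao~\cite{GT09} and Kaufman and Lovett~\cite{KL08} used regularity to turn
this approximation into an exact representation by lower-degree
polynomials. We reach an exact representation directly, through
\Cref{lem:estimate}. The two identities in the proof of that lemma are
adapted from the two cases in Viola's proof that sums of small-bias
generators fool polynomials~\cite{Vio09}. The new point is that this
induction can be run for a random subspace of constant dimension, with a
maximum over all translates inside the expectation.

\paragraph{Amplification.}
\Cref{thm:amplification} is a streamlined form of Zhong's amplification
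theorem. The weights on seeds, the count of weighted cubes, and the use of
pairwise independence and of squared cube means all come
from~\cite{Zho26}. Zhong then changes measure and applies tensorization of
relative entropy and Pinsker's inequality. We replace these steps by an
exponential moment, the usual dual of an entropy bound.

\subsection{Proof Overview}

Let $f=(-1)^q$ have positive mean. We find a subspace $H$ of constant
dimension such that $f$ has positive mean on \emph{every} coset of $H$.
Then, for every $x$, the value $f(x)$ is the majority of the values
$f(x)f(x+h)$ with $h\in H$. Each function $f(x)f(x+h)$ has lower degree.
Expanding the majority writes the mean of $f$ as a fixed dyadic combination
of means of lower degree. By induction, every limit of such means is
dyadic, so acceptance probabilities stay away from $1/3$.

Affine substitution preserves degree, so each coordinate of $Q$ has mean
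bounded away from $1/3$ on every affine cube. Expanding a square shows that
every cube of a suitable constant dimension contains two points whose
outputs are noticeably correlated. Two independent samples of the target
are that correlated with exponentially small probability. Hence the seeds
responsible for the overlap support exponentially few cubes. By
Cauchy--Schwarz, those seeds are themselves exponentially rare.

\subsection{Organization of the Paper}

\Cref{sec:prelim} fixes notation. \Cref{sec:gap} proves the gap for one
polynomial. \Cref{sec:amplification} amplifies it and deduces the sampling
lower bounds.

\section{Preliminaries}
\label{sec:prelim}

Expectations are over uniform choices unless a distribution is named. For
$g:\F_2^s\to\mathbb R$, write $\mu(g)=\E_xg(x)$. The \emph{dyadic} numbers
are the elements of the ring $\mathbb Z[1/2]$.

\subsection{Phases and Derivatives}

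A \emph{$d$-phase} is a function $f=(-1)^q$, where $q:\F_2^s\to\F_2$ has
degree at most $d$ and $s$ is arbitrary. Thus
$\mu(f)=1-2\Pr[q(\U_s)=1]$. Negatives and products of $d$-phases are
$d$-phases. The \emph{derivative} of $f$ in direction $u\in\F_2^s$ is
\[
 f_u(x)=f(x)f(x+u).
\]
For $d\geq1$ it is a $(d-1)$-phase, since the terms of degree $d$ cancel in
$q(x)+q(x+u)$. Since $x$ and $x+u$ are independent for uniform $x$ and $u$,
\begin{equation}
 \E_u\,\mu(f_u)=\mu(f)^2.
 \label{eq:derivative-mean}
\end{equation}

\subsection{Affine Cubes}
\label{sec:cubes}

A \emph{$t$-cube} is a family of points $(x+Lv)_{v\in\F_2^t}$, where
$x\in\F_2^s$ and $L:\F_2^t\to\F_2^s$ is linear. We do not require $L$ to be
injective. The mean of $g$ on this cube is
\[
 A_Lg(x)=\E_v\,g(x+Lv).
\]
If $q$ has degree at most $d$, then so does $v\mapsto q(x+Lv)$.

In a random cube, $x$ and $L$ are independent and uniform. The values of
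$L$ on any basis are then independent and uniform. So for $w\ne0$, the
vector $Lw$ is uniform, and it is independent of the restriction of $L$ to
any hyperplane that misses $w$. For $v\ne w$, the points $x+Lv$ and $x+Lw$
are independent and uniform: the first is uniform for each fixed $L$, and
their difference $L(v+w)$ is uniform and depends only on $L$.

\section{Acceptance Probabilities of Low-Degree Polynomials}
\label{sec:gap}

\subsection{Estimating the Mean on All Parallel Cubes}

For a linear map $L$, we measure the worst error over all base points:
\[
 \err(f,L)=\max_x|A_Lf(x)-\mu(f)|.
\]

\begin{lemma}[Simultaneous estimation]
\label{lem:estimate}
Let $t\geq d\geq0$ be integers and let $f$ be a $d$-phase on $\F_2^s$. For a
uniform linear map $L:\F_2^t\to\F_2^s$,
\[
 \E_L\err(f,L)\leq\varepsilon_{d,t}:=4\cdot2^{-(t-d)/2^d}.
\]
\end{lemma}

\begin{proof}
We induct on $d$. A $0$-phase is constant and has error zero. Let $d\geq1$,
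and put $\beta=\mu(f)$ and $\eta=\varepsilon_{d-1,t-1}$.

Restricting $L$ to a hyperplane of $\F_2^t$ cannot decrease the error,
because a mean on a $t$-cube is the average of the means on two parallel
$(t-1)$-cubes. The induction hypothesis therefore gives
\begin{equation}
 \E_L\err(f_u,L)\leq\eta\quad(u\in\F_2^s),
 \qquad
 \E_L\err(f_{Lw},L)\leq\eta\quad(0\ne w\in\F_2^t).
 \label{eq:induction}
\end{equation}
For the second bound, use a hyperplane that misses $w$ and condition on
$Lw$, which leaves the restricted map uniform.

Now fix $L$ and $x$, and put $a=A_Lf(x)$. With $u\in\F_2^s$ and
$v,w\in\F_2^t$, we have
\begin{align*}
 a^2&=\E_{v,w}\,f(x+Lv)f(x+Lv+Lw)=\E_w\,A_Lf_{Lw}(x),\\
 a\beta&=\E_{v,u}\,f(x+Lv)f(x+Lv+u)=\E_u\,A_Lf_u(x).
\end{align*}
By the second identity and Eqn.~\eqref{eq:derivative-mean},
$|a\beta-\beta^2|\leq\E_u\err(f_u,L)$. Combining this with the first
identity,
\begin{align*}
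 (a-\beta)^2&=(a^2-\beta^2)-2(a\beta-\beta^2)\\
 &\leq\E_w\bigl[\mu(f_{Lw})-\beta^2+\err(f_{Lw},L)\bigr]
      +2\,\E_u\err(f_u,L).
\end{align*}
The last expression does not involve $x$, so it bounds $\err(f,L)^2$.

Average over $L$. For $w=0$, the function $f_{Lw}$ is the constant $1$ and
the bracket is at most $1$. For $w\ne0$, the vector $Lw$ is uniform, so the
bracket has mean at most $\eta$ by Eqns.~\eqref{eq:derivative-mean}
and~\eqref{eq:induction}. Hence
\[
 \bigl(\E_L\err(f,L)\bigr)^2\leq\E_L\bigl[\err(f,L)^2\bigr]
 \leq2^{-t}+3\eta\leq4\eta=\varepsilon_{d,t}^2.\qedhere
\]
\end{proof}

\subsection{The Gap at Non-Dyadic Parameters}

Let $B_d\subseteq[-1,1]$ be the closure of the set of means of all
$d$-phases, on any number of variables.

\begin{theorem}[Limits of means are dyadic; Lovett~\cite{Lov09}]
\label{thm:dyadic}
For every $d\geq0$, all elements of $B_d$ are dyadic. Consequently, for
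every non-dyadic $p\in(0,1)$, the acceptance probabilities of polynomials of
degree at most $d$ lie at a positive distance from $p$ that depends only on
$d$ and $p$.
\end{theorem}

\begin{proof}
We induct on $d$, starting from $B_0=\{-1,1\}$. Let $d\geq1$ and
$b\in B_d$. Since $0$ is dyadic and $B_d=-B_d$, we may assume $b>0$. Fix
$t\geq d$ with $\varepsilon_{d,t}\leq b/2$. Let $\Maj$ be the majority
function on signs $(z_v)_{v\in\F_2^t}$, with ties resolved as $+1$. In its
multilinear expansion
\[
 \Maj(z)=\sum_{S\subseteq\F_2^t}c_S\prod_{v\in S}z_v,
\]
each coefficient $c_S=\E_z[\Maj(z)\prod_{v\in S}z_v]$ is dyadic.

Take any $d$-phase $f$ with $\mu(f)>b/2$. By \Cref{lem:estimate}, some $L$
satisfies $A_Lf(x)>0$ for all $x$. Then $\E_vf_{Lv}(x)=f(x)A_Lf(x)$ is
nonzero and has sign $f(x)$. In other words,
\[
 f(x)=\Maj\bigl((f_{Lv}(x))_{v\in\F_2^t}\bigr)
 \qquad\text{for every }x.
\]
Each product $\prod_{v\in S}f_{Lv}$ is a $(d-1)$-phase, so
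\[
 \mu(f)=\sum_Sc_S\,\mu\Bigl(\prod_{v\in S}f_{Lv}\Bigr)
 \in T:=\Bigl\{\sum_Sc_Sb_S:\ b_S\in B_{d-1}\text{ for all }S\Bigr\}.
\]
The set $T$ does not depend on $f$. It is compact, being a continuous image
of a finite power of $B_{d-1}$, and its elements are dyadic by induction.
Since $b$ is a limit of means $\mu(f)>b/2$, it lies in $T$ and is dyadic.

Finally, if $p$ is non-dyadic, then $1-2p$ lies outside the closed set
$B_d$, and hence at a positive distance from it.
\end{proof}

\section{Amplification for Product Distributions}
\label{sec:amplification}

\subsection{The Amplification Theorem}

We need the standard lower bound on the weighted number of cubes. It is a
case of the monotonicity of Gowers norms~\cite{VW08} and appears
as~\cite[Lemma~2]{Zho26}.

\begin{lemma}[Counting cubes]
\label{lem:cubes}
For $g:\F_2^s\to[0,1]$ and a random $t$-cube,
\[
 Z_t:=\E_{x,L}\prod_{v\in\F_2^t}g(x+Lv)\geq\mu(g)^{2^t}.
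\]
\end{lemma}

\begin{proof}
We have $Z_0=\mu(g)$. A random $(t+1)$-cube consists of two $t$-cubes with a
common uniform $L$ and independent uniform base points. Thus
$Z_{t+1}=\E_L\bigl[(\E_x\prod_vg(x+Lv))^2\bigr]\geq Z_t^2$.
\end{proof}

\begin{theorem}[From a gap to exponentially small overlap]
\label{thm:amplification}
Let $0<\delta\leq\min\{p,1-p\}$ and $V=p(1-p)$. Suppose that each coordinate
of $Q:\F_2^s\to\{0,1\}^n$ has mean at distance at least $\delta$ from $p$ on
every cube. Then
\[
 \Ov\bigl(Q(\U_s),\Ber(p)^{\otimes n}\bigr)
 \leq\exp\left(-\frac{\delta^6}{24V^2(V+\delta)}\,n\right).
\]
\end{theorem}

\begin{proof}
Write $P=Q(\U_s)$, $M=\Ber(p)^{\otimes n}$, and $\omega=\Ov(P,M)$. Choose
$K=2^t$ so that $\kappa=K\delta^2/(V+\delta)$ lies in $[2,4)$; this forces
$K>2$. Put
\[
 \gamma=\delta^2(1-1/\kappa),\qquad
 C(y,y')=\sum_{i=1}^n(y_i-p)(y_i'-p).
\]

\emph{Every cube has correlated outputs.}
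Fix a $t$-cube and put $Y_v=Q(x+Lv)$. For a coordinate $i$, let
$\Delta=\E_vY_{v,i}-p$, so that $|\Delta|\geq\delta$. A bit $b$ satisfies
$(b-p)^2=V+(1-2p)(b-p)$. Removing the diagonal terms from $\Delta^2$
therefore gives
\[
 \frac1{K^2}\sum_{v\ne w}(Y_{v,i}-p)(Y_{w,i}-p)
 =\Delta^2-\frac{V+(1-2p)\Delta}{K}
 \geq\Delta^2\Bigl(1-\frac1\kappa\Bigr)\geq\gamma,
\]
where we used $V+|\Delta|\leq(V+\delta)\Delta^2/\delta^2$. Sum over $i$.
There are fewer than $K^2$ ordered pairs $v\ne w$, so the average of
$C(Y_v,Y_w)$ over them is at least $\gamma n$. By convexity, for every
$\lambda>0$,
\begin{equation}
 e^{\lambda\gamma n}\leq\E_{v\ne w}\,e^{\lambda C(Y_v,Y_w)}.
 \label{eq:correlated}
\end{equation}

\emph{Comparison with two samples of the target.}
Give the seed $z$ the weight $g(z)=\min\{1,M(Q(z))/P(Q(z))\}$. For every
output $y$,
\begin{equation}
 \E_z\bigl[g(z)\mathbf 1_{Q(z)=y}\bigr]=\min\{P(y),M(y)\}\leq M(y).
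 \label{eq:domination}
\end{equation}
In particular, $\mu(g)=\omega$. Multiply Eqn.~\eqref{eq:correlated} by the
product of the weights on the cube, and average over a random cube. On the
left, apply \Cref{lem:cubes}. On the right, keep only the weights at $v$ and
$w$, as the others are at most one. These two points are independent and
uniform, so Eqn.~\eqref{eq:domination} gives
\begin{equation}
\begin{aligned}
 \omega^Ke^{\lambda\gamma n}
 &\leq\E_{z,z'}\bigl[g(z)g(z')e^{\lambda C(Q(z),Q(z'))}\bigr]\\
 &\leq\E_{y,y'\sim M}\,e^{\lambda C(y,y')}
 =\bigl(\E\,e^{\lambda\xi}\bigr)^n,
\end{aligned}
\label{eq:moment}
\end{equation}
where $\xi=(b-p)(b'-p)$ for independent $b,b'\sim\Ber(p)$.

\emph{Choice of $\lambda$.}
We have $\E\xi=0$ and $\E\xi^2=V^2$. Since $\gamma\leq\min\{p,1-p\}^2$ and
$|\xi|\leq\max\{p,1-p\}^2$, we also have $\gamma|\xi|\leq V^2$. Take
$\lambda=2\gamma/(3V^2)$, so that $|\lambda\xi|\leq1$. The inequality
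$e^u\leq1+u+\frac34u^2$, valid for $|u|\leq1$, yields
$\E e^{\lambda\xi}\leq\exp(\frac34\lambda^2V^2)=e^{\lambda\gamma/2}$.
By Eqn.~\eqref{eq:moment}, $\omega\leq\exp(-\lambda\gamma n/(2K))$. Finally,
\[
 \frac{\lambda\gamma}{2K}
 =\frac{\delta^6}{3V^2(V+\delta)}\cdot\frac{(\kappa-1)^2}{\kappa^3},
\]
and $(\kappa-1)^2/\kappa^3\geq1/8$ for $2\leq\kappa\leq4$.
\end{proof}

\subsection{Sampling Lower Bounds}

\begin{theorem}[The one-third product; Zhong~\cite{Zho26}]
\label{thm:main}
For every $d\geq1$, the constant $\delta_d$ in Eqn.~\eqref{eq:gap} is
positive. For all $s$ and $n$, every map $Q:\F_2^s\to\F_2^n$ of degree at
most $d$ satisfies
\[
 \Ov\bigl(Q(\U_s),\Ber(1/3)^{\otimes n}\bigr)\leq\exp(-\delta_d^6n).
\]
\end{theorem}

\begin{proof}
\Cref{thm:dyadic} gives $\delta_d>0$, and the zero polynomial shows that
$\delta_d\leq1/3$. The mean of $Q_i$ on a cube is the acceptance probability
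of $v\mapsto Q_i(x+Lv)$, which has degree at most $d$. So
\Cref{thm:amplification} applies with $p=1/3$, $V=2/9$, and
$\delta=\delta_d$. For these values, $24V^2(V+\delta)\leq160/243<1$.
\end{proof}

\begin{corollary}[Non-dyadic parameters and bounded rank]
\label{cor:general}
For all $d,r\geq1$ and every non-dyadic $p\in(0,1)$, there is $c>0$ with the
following property. If each coordinate of $Q:\F_2^s\to\F_2^n$ is a Boolean
function of at most $r$ polynomials of degree at most $d$, then
$\Ov(Q(\U_s),\Ber(p)^{\otimes n})\leq e^{-cn}$.
\end{corollary}

\begin{proof}
The class of permitted coordinates is closed under affine substitution, and
its members have degree at most $dr$. By \Cref{thm:dyadic}, its acceptance
probabilities have distance $\delta>0$ from $p$. The class contains the
constants, so $\delta\leq\min\{p,1-p\}$. Apply \Cref{thm:amplification}. For
$p=1/3$, one may again take $c=\delta^6$.
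\end{proof}

\subsection{Explicit Constants}

Two classical facts about Reed--Muller codes~\cite[Chapters~13 and~15]{MS77}
give numerical gaps. They are used only in this subsection. First, by
Dickson's theorem, the mean of a $2$-phase is $0$ or $\pm2^{-j}$ for an
integer $j\geq0$. Second, a nonzero polynomial of degree at most $d$ accepts
with probability at least $2^{-d}$.

\begin{corollary}[Quadratics and AND outputs]
\label{cor:explicit}
Let $d\geq1$ and let $Q:\F_2^s\to\F_2^n$ have degree at most $d$. Then
\[
 \Ov\bigl(Q(\U_s),\Ber(2^{-(d+1)})^{\otimes n}\bigr)\leq\exp(-2^{-3d-9}n).
\]
If $d=2$, then also
$\Ov(Q(\U_s),\Ber(1/3)^{\otimes n})\leq\exp(-2^{-26}n)$.
\end{corollary}

\begin{proof}
For $p=2^{-(d+1)}$, every acceptance probability is $0$ or at least $2p$, so
\Cref{thm:amplification} applies with $\delta=p$. Since $V\leq p$, the
coefficient of $n$ there is at least $p^3/48\geq2^{-3d-9}$.

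For $d=2$ and $p=1/3$, the mean of a $2$-phase differs from $1-2p=1/3$ by at
least $1/12$, so we may take $\delta=1/24$. The coefficient of $n$ is then
$1/(228\cdot2^{18})>2^{-26}$.
\end{proof}

The first bound implies~\cite[Theorem~9]{Zho26}, from which Zhong derives
the hierarchy between adjacent degrees by projecting onto the AND outputs.

\end{document}
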